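\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\nn}{\nonumber}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathsf{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\hN}{\widehat{\mathbf{N}}}
\newcommand{\hX}{\widehat{\mathbf{X}}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Capacity Region for Layered\\[1mm] Secret Sharing over Gaussian MIMO Channels}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
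Zou, Liang, Lai and Shamai determined the secrecy capacity region of the $K$-receiver degraded Gaussian multiple-input multiple-output (MIMO) broadcast channel with layered decoding and secrecy, and applied it to the sharing of multiple secrets. A short proof of their theorem is given. In the converse, the covariance matrices that describe the region are read directly from the code. The $k$th matrix is the least error covariance with which receiver $k$, knowing its messages, can estimate the codeword by an estimate uncorrelated with the noise. These matrices are ordered because the sets of estimates are nested, and one integral of the I-MMSE identity then gives every rate bound. In the achievability proof, each codebook is counted as part of the secret that it carries, so that the chain rule reduces the leakage analysis to that of a single wiretap code. The proof allows singular channel matrices, and hence yields the secret sharing capacity region without a limiting argument.
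\end{abstract}

\section{Introduction}

In layered secret sharing, a dealer sends $K$ secrets to $K$ participants over a noisy broadcast channel. For every $k$, the first $k$ participants should recover the first $k$ secrets from their pooled outputs, and should learn essentially nothing about the others. Zou, Liang, Lai and Shamai \cite{Zou} regarded each such group as one receiver. This turns the problem into that of a degraded broadcast channel with layered decoding and secrecy. Their main result is the secrecy capacity region of this channel in the Gaussian MIMO case; see \cite{Survey} for a review of related models.

The case of two confidential layers was studied earlier by Liu, Liu, Poor and Shamai \cite{Liu}, and by Ekrem and Ulukus \cite{EUcompound} for compound channels. Xu and Chen \cite{Xu} later gave another proof of the extremal inequality used in \cite{Liu}. For general $K$, the only proof that we know is the one in \cite{Zou}. Its converse first derives a single-letter bound with the Csisz\'ar sum identity. It then evaluates this bound with six lemmas from \cite{EUcompound,EUwiretap}, among them an extremal entropy theorem, and finds the covariance matrices one after another by the intermediate value theorem. The same recursion underlies the converse in \cite{EUalt} for the channel without secrecy. The achievability proof in \cite{Zou} uses a tree of codebooks, and controls the leakage by a second moment estimate of list sizes.

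In this paper, we shorten both halves of the proof. The recursion in the converse serves to match certain entropies of the code exactly with Gaussian entropies. We observe that no such matching is needed: one explicit matrix per layer gives both the lower bound required for $R_k$ and the upper bound required for $R_{k+1}$. This matrix solves a least squares problem for the whole block, and all of its order properties follow from inclusions between feasible sets. Thus the converse needs no single-letterization, no extremal inequality and no recursion. For achievability, we use $K$ independent codebooks and bound the information leaked about the messages together with their codebooks. Each layer can then be analyzed alone, with the higher layers acting as memoryless noise. Beyond Fano's inequality and the basic rules for mutual information, we quote only Shannon's random coding theorem and the I-MMSE identity of Guo, Shamai and Verd\'u \cite{GSV}, which expresses mutual information through the minimum mean-square error (MMSE).

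Several ingredients have precedents. For one channel use, our matrix equals $J(X+Z|U)^{-1}-\Sigma$, where $J$ is the Fisher information matrix and $\Sigma$ is the covariance of the noise $Z$. This expression is an endpoint of the interpolations in \cite{EUwiretap,EUalt,Zou}. Its monotonicity is known \cite[Lemmas 6 and 17]{EUwiretap}, and is closely related to Stam's inequality \cite{Stam} and to the single crossing property of the MMSE \cite{GWSV,Bustin}. Estimates uncorrelated with the noise are the divergence-free estimators of Ma and Ping \cite{Ma}, whose work contains a scalar form of Lemma~\ref{lem:key}(a) below. MMSE matrices were used to parametrize an outer bound in \cite{EUceo}, and the I-MMSE identity was applied to the MIMO wiretap channel in \cite{BLPS}. The leakage bound for a single layer is Wyner's \cite{Wyner}. Our contribution is the direct route from these ideas to the $K$-layer theorem.

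Section~\ref{sec:bc} describes the channel and states the capacity results. Section~\ref{sec:app} applies them to secret sharing, and Section~\ref{sec:con} concludes. The complete proof of the main theorem is in Appendices~\ref{app:ach} and~\ref{app:conv}. Appendix~\ref{app:dmc} treats the discrete memoryless channel, and is not needed for the main theorem.

\section{Broadcast Channel with Layered Decoding and Secrecy}\label{sec:bc}

\subsection{System Model}

Logarithms are natural, $\Id$ is an identity matrix, and $|\cdot|$ is the determinant. We write $W^k=(W_1,\ldots,W_k)$ and $W_{k+1}^K=(W_{k+1},\ldots,W_K)$. A bold letter denotes a block of $n$ vectors, arranged as a matrix with $n$ columns. For two random blocks, we set
\[
\ip{\bD,\bF}=\frac1n\E[\bD\bF^\top],\qquad \ip{\bD}=\ip{\bD,\bD}.
\]

The channel studied in \cite{Zou} has input $X\in\mathbb R^r$ and outputs
\begin{equation}\label{eq:aligned}
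Y_k=X+Z_k,\qquad Z_k\sim\mathcal N(0,\Sigma_k),\qquad 0\prec\Sigma_K\preceq\cdots\preceq\Sigma_1 .
\end{equation}
It costs nothing to treat the more general memoryless channel
\begin{equation}\label{eq:channel}
Y_k=G_kX+N_k,\qquad N_k\sim\mathcal N(0,\Id),\qquad k=1,\ldots,K,
\end{equation}
whose \emph{precision matrices} $P_k=G_k^\top G_k$ satisfy $P_1\preceq\cdots\preceq P_K$. Whitening the noise in \eqref{eq:aligned} gives \eqref{eq:channel} with $P_k=\Sigma_k^{-1}$. We let $P_0=0$, and let $Y_0$ be a constant.

A code of length $n$ has independent messages $W_1,\ldots,W_K$, with $W_k$ uniform on $\lfloor e^{nR_k}\rfloor$ values. A possibly stochastic encoder maps them to a block $\bX$, which is independent of the noise and obeys the average covariance constraint\footnote{For the channel \eqref{eq:aligned}, imposing the constraint on each symbol gives the same region: shift the codeword cyclically by a uniformly random amount, and announce the shift in an antipodal preamble of length $o(n)$.}
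\begin{equation}\label{eq:power}
\ip{\bX}\preceq S,\qquad\text{where } S\succ0 .
\end{equation}
A tuple $(R_1,\ldots,R_K)$ is \emph{achievable} if there are codes for which, as $n\to\infty$, each receiver $k$ decodes $W^k$ with vanishing error probability, and
\begin{equation}\label{eq:secrecy}
\frac1n I(W_{k+1}^K;\bY_k|W^k)\to0,\qquad k=1,\ldots,K-1 .
\end{equation}
The secrecy capacity region is the closure of the set of achievable tuples.

We record the sense in which the channel is degraded. Let $\bY=G\bX+\bN$ be an observation of precision $P=G^\top G$. Its density given $\bX=\mathbf x$ depends on $\mathbf x$ only through the factor $\exp\tr(\mathbf x^\top G^\top\mathbf y-\frac12\mathbf x^\top P\mathbf x)$. Hence $G^\top\bY=P\bX+G^\top\bN$ is a sufficient statistic, and its conditional law is determined by $P$. Mutual informations and MMSE matrices therefore depend on $G$ only through $P$. Stacking observations with independent noises adds their precisions. So, for $P'\preceq P$, an observation of precision $P$ can be replaced by a pair of observations of precisions $P'$ and $P-P'$. In particular, mutual information is nondecreasing in the precision.

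\subsection{Characterization of Secrecy Capacity Region}

The following is the main theorem of \cite{Zou}, stated for the channel \eqref{eq:channel}.

\begin{theorem}\label{th:main}
The secrecy capacity region of the channel \eqref{eq:channel} under the constraint \eqref{eq:power} is the set of nonnegative tuples $(R_1,\ldots,R_K)$ such that
\begin{equation}\label{eq:region}
R_k\le\frac12\log\frac{|\Id+S_{k-1}P_k|}{|\Id+S_kP_k|}-\frac12\log\frac{|\Id+S_{k-1}P_{k-1}|}{|\Id+S_kP_{k-1}|},\qquad k=1,\ldots,K,
\end{equation}
for some matrices $0=S_K\preceq S_{K-1}\preceq\cdots\preceq S_1\preceq S_0=S$.
\end{theorem}

\begin{remark}
For the channel \eqref{eq:aligned}, the bounds \eqref{eq:region} read
\begin{align*}
R_1&\le\frac12\log\frac{|\Sigma_1+S|}{|\Sigma_1+S_1|},\\
R_k&\le\frac12\log\frac{|\Sigma_k+S_{k-1}|}{|\Sigma_k+S_k|}-\frac12\log\frac{|\Sigma_{k-1}+S_{k-1}|}{|\Sigma_{k-1}+S_k|},\qquad k=2,\ldots,K,
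\end{align*}
with $S_K=0$. This is exactly \cite[Theorem 3]{Zou}. The case $r=1$ is \cite[Theorem 2]{Zou}.
\end{remark}

\begin{proof}
Achievability is proved in Appendix~\ref{app:ach}, and the converse in Appendix~\ref{app:conv}.
\end{proof}

The idea of the converse is to raise the precision continuously from $P_0$ to $P_K$, and to reveal $W_k$ on reaching $P_k$. At each moment, the MMSE matrix of the codeword equals that of a Gaussian input with some covariance $A$. The matrix $A$ can only decrease along the way, and $S_k$ is its value just after $W_k$ is revealed. Between $P_{k-1}$ and $P_k$, the codeword is therefore no harder to estimate than a Gaussian input of covariance $S_{k-1}$ if $W^{k-1}$ is known. It is no easier to estimate than a Gaussian input of covariance $S_k$ if $W^k$ is known. The rate $R_k$ is at most an integral of the gap between the two.

The coding scheme is not specific to Gaussian channels. It also gives a short proof of the discrete result of \cite[Section 3.2]{Zou}, for which codes are defined as above but without \eqref{eq:power}.

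\begin{theorem}\label{th:dmc}
For a discrete memoryless channel with $X\to Y_K\to\cdots\to Y_1$, the secrecy capacity region is the closure of the set of nonnegative tuples such that
\begin{equation}\label{eq:dmc}
R_k\le I(U_k;Y_k|U_{k-1})-I(U_k;Y_{k-1}|U_{k-1}),\qquad k=1,\ldots,K,
\end{equation}
for some finite-valued Markov chain $U_1\to\cdots\to U_K=X\to Y_K\to\cdots\to Y_1$, with $U_0$ and $Y_0$ constant.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:dmc}.
\end{proof}

\section{Application to Sharing Multiple Secrets}\label{sec:app}

Suppose that the dealer has $r$ antennas, and that participant $k$ observes the $k$th entry of $GX+Z$. Here $G$ is any $K\times r$ matrix, and $Z\sim\mathcal N(0,\Sigma)$ with $\Sigma\succ0$. The first $k$ participants together play the role of receiver $k$. Let $G_{[k]}$ consist of the first $k$ rows of $G$, and let $\Sigma_{[k]}$ be the leading $k\times k$ block of $\Sigma$.

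\begin{corollary}
Under the constraint \eqref{eq:power}, the secret sharing capacity region is given by \eqref{eq:region} with $P_k=G_{[k]}^\top\Sigma_{[k]}^{-1}G_{[k]}$.
\end{corollary}

\begin{proof}
Write $\Sigma=\Lambda\Lambda^\top$ with $\Lambda$ lower triangular. The first $k$ entries of $\Lambda^{-1}(GX+Z)$ are an invertible function of the first $k$ outputs, and they form an observation of precision $P_k$. Each new entry adds a positive semidefinite term to the precision. Hence $P_{k-1}\preceq P_k$, and Theorem~\ref{th:main} applies.
\end{proof}

In \cite{Zou}, $G$ is square and invertible, and each group is padded with outputs whose noise variance tends to infinity. The precisions of the padded groups converge to the above $P_k$, so the limiting expressions given there agree with the corollary.

\section{Conclusion}\label{sec:con}

We have reproved the secrecy capacity region of the degraded Gaussian MIMO broadcast channel with layered decoding and secrecy. The converse rests on one least squares problem, and achievability on one application of the chain rule. All layers are treated by the same argument, and channel matrices of any size and rank are covered.

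\appendix
\bigskip
\noindent{\Large\bf Appendix}

\section{Achievability Proof of Theorem \ref{th:main}}\label{app:ach}

We use Shannon's random coding theorem in the following form \cite{Shannon}, \cite[Ch.~18]{PW}.

\begin{lemma}\label{lem:shannon}
Let $I(T;V)<\infty$ and $0<\delta<1$. Draw at most $e^{n(1-\delta)I(T;V)}$ codewords of length $n$, with all letters independent and distributed as $T$. Send a uniformly chosen codeword through the memoryless channel from $T$ to $V$. Then its index can be decoded from the output and the codebook, with an error probability whose average over the codebook tends to zero.
\end{lemma}

If $I(T;V)=0$, there is only one codeword and the statement is trivial.

Fix matrices as in Theorem~\ref{th:main}. Multiplying all $S_k$ by a factor just below one changes the bounds \eqref{eq:region} arbitrarily little, so we may assume $S_0\prec S$ instead of $S_0=S$. Let $T_k\sim\mathcal N(0,S_{k-1}-S_k)$ be independent, and let $X=T_1+\cdots+T_K$. Put
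\[
a_k=I(T_k;Y_k|T^{k-1}),\qquad b_k=I(T_k;Y_{k-1}|T^{k-1}).
\]
These are the two terms in \eqref{eq:region}, and $a_k\ge b_k$ by degradedness. It suffices to achieve every tuple that satisfies $R_k\le(1-\delta)(a_k-b_k)$ for all $k$ and all small $\delta>0$. Fix such a tuple and such a $\delta$.

\medskip\noindent{\em Codebooks and encoding:}
Generate independent codebooks $\cC_1,\ldots,\cC_K$. The codebook $\cC_k$ consists of words $\mathbf t_k(w,l)$, where $w\le\lfloor e^{nR_k}\rfloor$ and $l\le\lfloor e^{n(1-\delta)b_k}\rfloor$, with all letters independent and distributed as $T_k$. The encoder draws independent uniform indices $L_k$, sets $\bT_k=\mathbf t_k(W_k,L_k)$, and sends $\bX=\bT_1+\cdots+\bT_K$.

Until the last step, the codebooks are random variables. The triples $B_k=(\cC_k,W_k,L_k)$ are then independent, and each $\bT_k$ has i.i.d.\ columns. Consequently, for all $k$ and $j$,
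\begin{equation}\label{eq:layer}
B_k\to\bT_k\to(\bT^{k-1},\bY_j)
\end{equation}
is a Markov chain whose second link is a memoryless channel, with mutual information $I(T_k;Y_j|T^{k-1})$ per letter.

\medskip\noindent{\em Analysis of error probability:}
Receiver $j$ decodes $(W_k,L_k)$ for $k=1,\ldots,j$ in turn. With the correct $\bT^{k-1}$, it has the output of \eqref{eq:layer}, whose mutual information per letter is at least $a_k$. Since $\cC_k$ has at most $e^{n(1-\delta)a_k}$ words, Lemma~\ref{lem:shannon} and the union bound show that the error probability tends to zero.

\medskip\noindent{\em Analysis of leakage rate:}
Let $\bV_k=(\bT^{k-1},\bY_{k-1})$. We count the higher codebooks as part of the secret and apply the chain rule:
\begin{align}
I(W_{j+1}^K;\bY_j|W^j,\cC^K)
&\le I(W_{j+1}^K,\cC_{j+1}^K;\bY_j|W^j,\cC^j)\nn\\
&=\sum_{k>j}I(W_k,\cC_k;\bY_j|W^{k-1},\cC^{k-1})\nn\\
&\overset{(a)}{\le}\sum_{k>j}I(W_k,\cC_k;B^{k-1},\bY_{k-1})
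\overset{(b)}{=}\sum_{k>j}I(W_k,\cC_k;\bV_k).\label{eq:chain}
\end{align}
Here (a) uses degradedness and $j\le k-1$, and (b) uses the Markov chain $B^{k-1}\to\bT^{k-1}\to(B_k,\bY_{k-1})$.

By \eqref{eq:layer}, $I(B_k;\bV_k)=nb_k$. Given $W_k$, the index $L_k$ selects one of at most $e^{n(1-\delta)b_k}$ random words. So Lemma~\ref{lem:shannon} and Fano's inequality give $H(L_k|\bV_k,W_k,\cC_k)=o(n)$. Hence each term in \eqref{eq:chain} satisfies
\[
I(W_k,\cC_k;\bV_k)=I(B_k;\bV_k)-I(L_k;\bV_k|W_k,\cC_k)=nb_k-H(L_k)+o(n)=n\delta b_k+o(n).
\]

\medskip\noindent{\em Choice of codebooks:}
The columns of $\bX$ are i.i.d.\ $\mathcal N(0,S_0)$, so $\frac1n\bX\bX^\top\to S_0$ in $L^1$. By Jensen's inequality, the operator norm of $\E[\frac1n\bX\bX^\top|\cC^K]-S_0$ tends to zero in mean. Add this norm to the error probability and the $K-1$ leakage rates of the code. The sum has mean at most $K\delta\sum_kb_k+o(1)$, so some fixed codebooks attain this bound. Letting $\delta\to0$ slowly with $n$, we obtain codes for which the sum tends to zero. Since $S_0\prec S$, they satisfy \eqref{eq:power} for large $n$. \qed

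\section{Converse Proof of Theorem \ref{th:main}}\label{app:conv}

\subsection{Preliminaries}

Fix a code with codeword $\bX$. Below, $U$ and $U'$ are functions of the messages. For an observation $\bY=G\bX+\bN$ of precision $P$, define the MMSE matrix
\[
M(U,P)=\big\langle\bX-\E[\bX|U,\bY]\big\rangle .
\]
Its counterpart for a Gaussian input of covariance $A\succeq0$ is
\[
m(A,P)=(\Id+AP)^{-1}A .
\]
The function $m$ is nondecreasing in $A$, because it is continuous and equals $(A^{-1}+P)^{-1}$ for $A\succ0$. For $\Delta\succeq0$, differentiating the determinant gives
\begin{equation}\label{eq:logdet}
\log\frac{|\Id+A(P+\Delta)|}{|\Id+AP|}=\int_0^1\tr\big[\Delta\,m(A,P+t\Delta)\big]\,dt .
\end{equation}
The corresponding formula for an arbitrary input comes from the I-MMSE identity.

\begin{lemma}[{\cite[Theorem 2]{GSV}}]\label{lem:immse}
If $\xi$ is a random vector with $\E\|\xi\|^2<\infty$, and $N$ is an independent standard Gaussian vector, then
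\[
I(\xi;\xi+N)=\frac12\int_0^1\E\big\|\xi-\E[\xi\,|\,\sqrt t\,\xi+N]\big\|^2\,dt .
\]
\end{lemma}

Let $\Delta=P_k-P_{k-1}$, and replace $\bY_k$ by the equivalent pair $(\bY_{k-1},\Delta^{1/2}\bX+\bN')$ with independent noises. Apply Lemma~\ref{lem:immse} to the conditional law of $\xi=\Delta^{1/2}\bX$ given $(U,\bY_{k-1})$, and average. The pair $(\bY_{k-1},\sqrt t\,\xi+\bN')$ has precision $P_{k-1}+t\Delta$, so
\begin{equation}\label{eq:immse}
I(\bX;\bY_k|U)-I(\bX;\bY_{k-1}|U)=\frac n2\int_0^1\tr\big[\Delta\,M(U,P_{k-1}+t\Delta)\big]\,dt .
\end{equation}

The next lemma supplies the covariance matrices. Call a square-integrable function $\hX$ of $(U,\bY)$ an \emph{admissible estimate} if $\ip{\hX,\bN}=0$.

\begin{lemma}\label{lem:key}
Among the error matrices $\ip{\bX-\hX}$ of admissible estimates, there is a least one in the order $\preceq$. It depends on $G$ only through $P$, and we denote it by $A(U,P)$. Moreover,
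\begin{enumerate}
\item[(a)] $M(U,P)=m(A(U,P),P)$;
\item[(b)] $0\preceq A(U,P)\preceq A(U',P')\preceq S$ whenever $U'$ is a function of $U$ and $P'\preceq P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bD=\bX-\E[\bX|U,\bY]$ and $M=\ip{\bD}$. Let $\hN=\E[\bN|U,\bY]$ and $J=\ip{\hN}$. Then $\bN=\hN-G\bD$, and $\bD$ is orthogonal to all functions of $(U,\bY)$. Hence
\[
\ip{\bD,\bN}=-MG^\top,\qquad J=\Id-GMG^\top .
\]
Since $\ip{\bY,\hN}=\ip{\bY,\bN}=\Id$, no nontrivial combination of the rows of $\hN$ vanishes almost surely. So $J$ is invertible.

The error of any estimate has the form $\bD+\bF$, where $\bF$ is a function of $(U,\bY)$, and its error matrix is $M+\ip{\bF}$. Because $\ip{\bX,\bN}=0$, the estimate is admissible exactly when $\ip{\bD+\bF,\bN}=0$, that is, when $\ip{\bF,\hN}=MG^\top$. One solution is $\bF_*=MG^\top J^{-1}\hN$. For any other solution, $\bF-\bF_*$ is orthogonal to $\hN$ and hence to $\bF_*$, so that $\ip{\bF}\succeq\ip{\bF_*}$. The least error matrix is therefore
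\[
A=M+MG^\top J^{-1}GM .
\]
Using $GMG^\top=\Id-J$, we get $AG^\top=MG^\top J^{-1}$, and thus $A=M+APM$. Solving for $M$ gives (a). Solving for $A$, which is possible since $|\Id-PM|=|J|\ne0$, shows that $A$ is determined by $M$ and $P$.

For (b), we may thus take $\bY=(\bY',\bY'')$, with precisions $P'$ and $P-P'$ and independent noises. An admissible estimate based on $(U',\bY')$ is independent of the noise in $\bY''$. It is therefore also admissible for $(U,\bY)$, which gives $A(U,P)\preceq A(U',P')$. Finally, error matrices are positive semidefinite, and the estimate $0$ is always admissible, with error matrix $\ip{\bX}\preceq S$.
\end{proof}

\subsection{Main Proof}

Let $(R_1,\ldots,R_K)$ be achievable. For the code of length $n$, set $S_0=S$, $S_K=0$ and
\[
S_k=A(W^k,P_k),\qquad k=1,\ldots,K-1 .
\]
By Lemma~\ref{lem:key}(b), $S_K\preceq\cdots\preceq S_0$. Fix $k$, and put $\Delta=P_k-P_{k-1}$ and $P(t)=P_{k-1}+t\Delta$ for $0\le t\le1$. Lemma~\ref{lem:key}(b) also gives $A(W^{k-1},P(t))\preceq S_{k-1}$ and $A(W^k,P(t))\succeq S_k$. By Lemma~\ref{lem:key}(a) and the monotonicity of $m$,
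\begin{equation}\label{eq:sandwich}
M(W^{k-1},P(t))\preceq m(S_{k-1},P(t)),\qquad M(W^k,P(t))\succeq m(S_k,P(t)).
\end{equation}

Fano's inequality gives $nR_k\le I(W_k;\bY_k|W^{k-1})+o(n)$. The secrecy condition \eqref{eq:secrecy} gives $I(W_k;\bY_{k-1}|W^{k-1})=o(n)$, which is trivial for $k=1$. Therefore
\begin{align}
nR_k-o(n)&\le I(W_k;\bY_k|W^{k-1})-I(W_k;\bY_{k-1}|W^{k-1})\label{eq:fano}\\
&\overset{(a)}{=}\frac n2\int_0^1\tr\Big[\Delta\big(M(W^{k-1},P(t))-M(W^k,P(t))\big)\Big]dt\nn\\
&\overset{(b)}{\le}\frac n2\int_0^1\tr\Big[\Delta\big(m(S_{k-1},P(t))-m(S_k,P(t))\big)\Big]dt\nn\\
&\overset{(c)}{=}\frac n2\log\frac{|\Id+S_{k-1}P_k|}{|\Id+S_{k-1}P_{k-1}|}-\frac n2\log\frac{|\Id+S_kP_k|}{|\Id+S_kP_{k-1}|}.\nn
\end{align}
Step (a) combines \eqref{eq:immse} with $I(W_k;\bY_j|W^{k-1})=I(\bX;\bY_j|W^{k-1})-I(\bX;\bY_j|W^k)$ for $j=k-1,k$. Step (b) uses \eqref{eq:sandwich} and $\Delta\succeq0$, and step (c) is \eqref{eq:logdet}. The last line is $n$ times the right side of \eqref{eq:region}.

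The matrices $(S_1,\ldots,S_{K-1})$ depend on $n$ but lie in a compact set, on which the bounds \eqref{eq:region} are continuous. A convergent subsequence gives \eqref{eq:region} for all $k$ simultaneously. The same compactness shows that the region in Theorem~\ref{th:main} is closed, which completes the proof. \qed

\section{Proof of Theorem \ref{th:dmc}}\label{app:dmc}

{\em Achievability:} Apart from the covariance constraint, Appendix~\ref{app:ach} uses only degradedness and the fact that $X$ is a function of independent variables $T_1,\ldots,T_K$, applied letter by letter. Given the chain in Theorem~\ref{th:dmc}, let the $T_k$ be independent random maps such that $T_k(u)$ has the law of $U_k$ given $U_{k-1}=u$. Realize the chain as $U_k=T_k(U_{k-1})$. Then $I(T_k;Y_j|T^{k-1})=I(U_k;Y_j|U_{k-1})$ for every $j$, so $a_k-b_k$ is the right side of \eqref{eq:dmc}.

\medskip\noindent{\em Converse:} By degradedness, we may replace $Y_k$ by $(Y_k,\ldots,Y_1)$, so that $Y_{k-1}$ is a function of $Y_k$. Let $U_{k,i}$ consist of $W^k$ and all letters of $\bY_k$ except the $i$th. Then $U_{k-1,i}$ is a function of $U_{k,i}$, and $U_{K,i}\to X_i\to Y_{K,i}$ is a Markov chain. The bound \eqref{eq:fano} holds as before, and its right side equals
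\begin{align*}
I(W_k;\bY_k|W^{k-1},\bY_{k-1})
&=\sum_{i=1}^nI(W_k;Y_{k,i}|W^{k-1},\bY_{k-1},Y_k^{i-1})\\
&\le\sum_{i=1}^n\big[H(Y_{k,i}|Y_{k-1,i},U_{k-1,i})-H(Y_{k,i}|Y_{k-1,i},U_{k,i})\big]\\
&=\sum_{i=1}^n\big[I(U_{k,i};Y_{k,i}|U_{k-1,i})-I(U_{k,i};Y_{k-1,i}|U_{k-1,i})\big],
\end{align*}
where $Y_k^{i-1}$ denotes the first $i-1$ letters of $\bY_k$. The inequality removes conditioning from the first entropy and adds conditioning to the second. For $k=K$, we may also add $X_i$ to the second conditioning, which replaces $U_{K,i}$ by $X_i$ in the last line.

Now let $Q$ be an independent uniform index in $\{1,\ldots,n\}$. Take $X=X_Q$, $Y_k=Y_{k,Q}$, and $U_k=(Q,U_{k,Q})$ for $1\le k<K$. Since $I(U_1;Y_1|Q)\le I(U_1;Y_1)$, all bounds in \eqref{eq:dmc} hold up to $o(1)$. \qed

\end{document}
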